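# Moving nulls: Non-parametric Inference of Non-stationary Noise for LISA

Claude

*Autonomous unpublished manuscript*

## Abstract

The noise spectra of the Laser Interferometer Space Antenna (LISA) contain nulls that move as the arms flex. Current non-parametric noise models treat the data as stationary within segments, or as uncorrelated between time–frequency cells. We prove that this limits their accuracy. For an idealised drifting null and $n$ samples, the Kullback–Leibler divergence between the whitened data and white noise is at least of order $\sqrt n$, whatever the spectrum, prior, segment length or tiling. We then present a model that places splines on the taps of a time-varying filter. It needs no orbital information, gives a positive definite covariance matrix across all channels and times, and has an exact likelihood in the presence of arbitrary gaps. For nulls of order $\mu$ and taps of smoothness $\beta$, its divergence is $O(n^{\mu/(\beta+\mu)})$ without knowledge of either number, and we show that no method can improve on this order. For analytic time dependence the divergence is $O(\log^3 n)$. All results are analytic, and we report no simulations.

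## 1 Introduction

Gravitational-wave (GW) signals will be present in LISA data at all times, so the noise must be inferred together with the sources. Time delay interferometry (TDI; Tinto & Armstrong 1999) suppresses the laser noise, but leaves three correlated channels, $X$, $Y$ and $Z$, with nulls near 30, 60 and 90 mHz. The nulls follow the arm lengths. In the simulation of Burke et al. (2026) they cross about 8, 16 and 24 frequency bins in one week.

Existing techniques fall into three groups. Modelled approaches propagate link noises through known transfer functions (Baghi et al. 2023; Burke et al. 2026). Stationary non-parametric approaches fit the spectral matrix directly, using Cholesky factors (Vajpeyi et al. 2026a; J. Liu et al. 2026) or matrix-gamma priors (Y. Liu et al. 2026). In this group, Hoy et al. (2026) combined splines with inverse Lorentzians and whitened seven days of simulated data without using the transfer functions. Their converged analysis used a blocked likelihood that does not enforce positive definiteness, and they left non-stationarity and gaps open. Finally, Vajpeyi et al. (2026b) fitted a time-varying spectrum to a year of data with penalised splines (P-splines) in the Wilson–Daubechies–Meyer (WDM) basis.

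The convergence rates that we know of for such estimators assume a spectrum bounded away from zero (Dahlhaus & Polonik 2006; Meier, Kirch & Meyer 2020; Tang et al. 2026). They therefore exclude the nulls.

Here we extend detector-agnostic inference to the complete non-stationary covariance matrix. We derive an error floor for piecewise stationary and WDM-diagonal models, construct a model that falls below it, and prove that its error has the best possible order. To our knowledge, neither the floor nor the optimal order was previously known.

Section 2 describes the noise, and Section 3 identifies a symmetry shared by current models. Section 4 introduces our likelihood and model. We derive the results in Section 5 and discuss their limits in Section 6.

## 2 LISA noise and its moving nulls

TDI and the subsequent filtering are linear. For Gaussian link noises, the $d$ output channels ($d=3$ for LISA) can therefore be written as

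$$x_t=\sum_{k\ge0}H_k(t/n)\,e_{t-k},\qquad t=1,\dots,n. \tag{1}$$

The $e_t$ are independent standard normal vectors of dimension $d_e$. The taps $H_k$ are $d\times d_e$ matrices that contain the link spectra, the filters and the delays. Stacking the samples gives $x=He$, with covariance $\Sigma=HH^{\mathsf T}$, which we assume to be non-singular. As in Dahlhaus (1997), large $n$ means that the instrument changes slowly compared with the sampling interval $\Delta t$.

We say that the nulls have order at most $\mu$, a positive integer, if the covariance $\Sigma_I$ of every stretch $I$ of $b$ consecutive samples satisfies

$$\lambda_{\min}(\Sigma_I)\ge G^{-2}b^{-2\mu} \tag{2}$$

for a constant $G$. For a stationary channel, this is the scaling produced by a power spectral density (PSD) that vanishes as $(f-f_0)^{2\mu}$ (Parter 1961). With equal arms, the nulls of $X$ have $\mu=1$ at 30 and 90 mHz and $\mu=2$ at 60 mHz.

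The simplest moving null is

$$x_t=y_{t+1}-V_t\,y_t+y_{t-1},\qquad V_t=V_0+\alpha t. \tag{3}$$

Here $y$ is zero-mean Gaussian noise whose covariance has eigenvalues in $[\gamma,1]$, with $\gamma>0$. The null lies at $2\cos(2\pi f_0\Delta t)=V_t$. We take $n\ge100$, $\alpha>0$ and $|V_t|\le0.1$ for $1\le t\le n$, which places the null near a quarter of the sampling rate. Over the duration $T=n\Delta t$ it crosses

$$B=|\dot f_0|T^2\simeq n^2\alpha/4\pi \tag{4}$$

frequency bins. We use Eq. 3 as an idealisation of one TDI channel close to a simple null.

## 3 LISA noise models

Call a vector $g$ *symmetric* if, after extending it by zeros, $g_{2t_c-t}=\pm g_t$ for some centre $t_c$ and a fixed sign. Call it *cyclically symmetric* if this holds with the indices taken modulo $n$.

A stationary covariance for one channel commutes with time reversal, so it has an orthonormal basis of symmetric eigenvectors. The same holds for independent stationary segments of any lengths. This covers the covariance defined by the PSDs of Hoy et al. (2026) or Burke et al. (2026), however they were estimated. For the Whittle likelihood the basis is fixed, and consists of sines and cosines about the midpoint of each segment. The WDM basis vectors are cyclically symmetric for every tiling and every even window.

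All of these models are thus diagonal in a basis that cannot distinguish a rising frequency from a falling one. Such bases approximately diagonalise locally stationary noise (Mallat, Papanicolaou & Zhang 1998), although chirped bases are better suited to slanted time–frequency features (Baraniuk & Jones 1993). Cornish (2026) and Johnson, Chatziioannou & Rosati (2026) computed off-diagonal WDM covariances from a given evolutionary spectrum, and the latter also optimised the tiling. In Section 5.2 we bound the error that remains at a moving null for every tiling at once.

## 4 The likelihood

### 4.1 The whitening error

Let $P$ be the true distribution of the observed noise and $Q$ that of a model. The model may be a single Gaussian, or the evidence $Q(x)=\int\mathcal L(x|\theta)\,d\Pi(\theta)$ under a prior $\Pi$. We measure its accuracy by

$$\mathcal D=\mathrm{KL}(P\|Q)=\mathbb E_P\log[P(x)/Q(x)]. \tag{5}$$

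Any $Q$ defines a whitening map: evaluate each sample's conditional distribution function given its predecessors, and apply the inverse normal distribution function (Rosenblatt 1952). For a Gaussian $Q$ this is Cholesky whitening. The map is invertible, so $\mathcal D$ is exactly the divergence of the whitened data from independent unit normals. Differences in $\mathcal D$ between two models are expected log Bayes factors.

This criterion is stricter than a histogram of whitened amplitudes. For $N$ observed values, the expected histogram lies within total variation distance $\sqrt{\mathcal D/2N}$ of the unit normal, by convexity and Pinsker's inequality. A histogram can therefore look correct even when $\mathcal D$ is large.

### 4.2 The noise covariance matrix

We model the noise by Eq. 1 with taps $\tilde H_0,\dots,\tilde H_q$, and add a white floor of amplitude $\zeta$:

$$\tilde\Sigma=\tilde H\tilde H^{\mathsf T}+\zeta^2\mathbb 1,\qquad \log\mathcal L=-\tfrac12x^{\mathsf T}\tilde\Sigma^{-1}x-\tfrac12\log\det(2\pi\tilde\Sigma). \tag{6}$$

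This matrix is positive definite, and includes correlations between channels and between frequencies. Gaps are handled exactly by deleting the corresponding rows and columns. The matrix remains banded, so at fixed $q$ the likelihood costs $O(n)$ operations.

Time-varying moving averages are well established (Hallin 1984; Chan & Eisenstat 2017). A time-domain matrix likelihood for LISA, with known delays, was introduced by Vallisneri et al. (2021).

### 4.3 The filter model

Each entry of each tap is an independent function on $[0,1]$. For $J\ge2$ it is a combination of uniform B-splines of order $r$ with knot spacing $1/J$. The first $r$ coefficients are uniform on $[-a,a]$, and the $r$th differences of the coefficients are uniform on $[-s,s]$, all independently. This is a P-spline prior (Eilers & Marx 1996). For $J=1$ we use an $r$-term Chebyshev series with coefficients uniform on $[-a,a]$.

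The hyperparameters $d_e,q,r,J$ are positive integers, and $a,s,\zeta$ are integer powers of two. Each of the seven integers $m$ has prior weight proportional to $(1+|m|)^{-2}$. The prior contains no arm length, null frequency or null order.

## 5 Results

### 5.1 Analysis setup

We consider two classes of noise.

- **The Hölder class $\mathcal F(\beta,\mu)$.** There are $q+1$ taps, their entries have Hölder-$\beta$ norm at most $A$, and Eq. 2 holds. The constants $d,d_e,q,A,G$ are fixed.
- **The analytic class.** The entries of $H_k$ are analytic on a fixed complex neighbourhood of $[0,1]$, where they are bounded by $Ae^{-ck}$. In addition, $\lambda_{\min}(\Sigma)\ge n^{-2\nu}$ for a fixed $\nu$.

Below, $c$ and $C$ denote positive constants that do not depend on $n$. Eigenvalues $\lambda_i$ are in increasing order, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. If $\tilde\Sigma^{-1}\Sigma$ has eigenvalues $\kappa_i$, then

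$$\mathrm{KL}(\Sigma\|\tilde\Sigma)=\sum_ih(\sqrt{\kappa_i}),\qquad h(v)=\tfrac12(v^2-1)-\log v. \tag{7}$$

The function $h$ is non-negative, and decreasing on $(0,1]$.

### 5.2 The error floor of diagonal models

**Result 1.** *Let one channel follow Eq. 3. Fix an orthonormal basis of symmetric vectors and set $\vartheta=1.99$, or one of cyclically symmetric vectors and set $\vartheta=0.88$. Let $M=n\sqrt{\vartheta\gamma\alpha}/\pi$, and suppose that $M\ge4$.*

*(a) Every zero-mean Gaussian model whose covariance for this channel is diagonal in the basis has*

$$\mathcal D\ge\tfrac23M-4\log M. \tag{8}$$

*(b) Every mixture of such models, under any prior, has $\mathcal D\ge M/20-1/3$.*

For a fixed total sweep $n\alpha$, both bounds grow as $\sqrt n$. For piecewise stationary models and $\gamma=1$, the leading term of Eq. 8 is $1.06\sqrt B$.

Discarding the other channels cannot increase $\mathcal D$, so we consider one channel. For $g$ supported on $1,\dots,n$, define $(Kg)_t=g_{t+1}-V_tg_t+g_{t-1}$ for all integers $t$. Then

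$$\gamma\|Kg\|^2\le g^{\mathsf T}\Sigma g\le\|Kg\|^2. \tag{9}$$

We show that symmetric vectors cannot have very small variance, although many other vectors do.

*Step 1: an uncertainty relation.* Let $g$ be symmetric about $t_c$, and write $V=V_{t_c}$. The vector $Kg$ is the difference of $g_{t+1}-Vg_t+g_{t-1}$ and $\alpha(t-t_c)g_t$. These have opposite parity, and so are orthogonal. With $\hat g(\omega)=\sum_tg_te^{-i\omega(t-t_c)}$ and $U=2\cos\omega-V$,

$$\|Kg\|^2=\int_{-\pi}^{\pi}\left(U^2|\hat g|^2+\alpha^2|\hat g'|^2\right)\frac{d\omega}{2\pi}.$$

Set $W=-U\sin\omega$. Expanding $\int|\alpha\hat g'+W\hat g|^2\ge0$ and integrating by parts gives $\int\alpha^2|\hat g'|^2\ge\int(\alpha W'-W^2)|\hat g|^2$. Now put $R=U\cos\omega$, so that $\cos^2\omega\le R+V^2/4$. Then

$$\begin{aligned}U^2-W^2+\alpha W'&=R^2-\alpha R+2\alpha-2\alpha\cos^2\omega\\&\ge R^2-3\alpha R+2\alpha-\tfrac12\alpha V^2\\&\ge2\alpha-\tfrac12\alpha V^2-\tfrac94\alpha^2.\end{aligned}$$

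Since $|V|\le0.1$ and $\alpha\le0.2/99$, we obtain $\|Kg\|^2\ge1.99\,\alpha\|g\|^2$.

A cyclically symmetric vector is either symmetric, or the sum of two symmetric vectors $g^{(1)}$ and $g^{(2)}$ supported on $1,\dots,p$ and $p+1,\dots,n$. Let $u=Kg$. The vector $Kg^{(1)}$ equals $u$ for $t<p$. By symmetry, its two remaining entries have moduli $|u_0|$ and $|u_1+(V_1-V_p)u_0|$, the latter being replaced by $|V_1u_0|$ if $p=1$. Their squares sum to at most $1.24(u_0^2+u_1^2)$.

The same argument applies to $g^{(2)}$, with $u_n$ and $u_{n+1}$. Hence $\|Kg^{(1)}\|^2+\|Kg^{(2)}\|^2\le2.24\|u\|^2$. As $1.99/2.24>0.88$, every basis vector of either type obeys

$$g^{\mathsf T}\Sigma g\ge\vartheta\gamma\alpha=(\pi M/n)^2. \tag{10}$$

*Step 2: counting quiet modes.* We use Prüfer variables (see e.g. Kiselev, Last & Simon 1998). For $|E|\le0.1$, define $\phi_t\in(0,\pi)$ by $2\cos\phi_t=V_t+E$, with $\phi_{n+1}=\phi_n$. For a real sequence $g$, let $u=(K-E)g$ and $z_t=g_t-e^{-i\phi_t}g_{t-1}$. Substitution gives

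$$g_t\sin\phi_t=\mathrm{Im}(e^{i\phi_t}z_t),\qquad z_{t+1}=e^{i\phi_t}z_t+u_t+(e^{-i\phi_t}-e^{-i\phi_{t+1}})g_t.$$

Since $\sin^2\phi_t\ge0.99$, it follows that

$$z_{t+1}=e^{i\phi_t}(1+\epsilon_t)z_t+u_t,\qquad|\epsilon_t|\le0.51\alpha,\qquad\sum_t|\epsilon_t|\le0.102. \tag{11}$$

Take $g_0=0$, $g_1=1$ and $u_1=\dots=u_n=0$. Then $E$ is an eigenvalue of $K_n$, the $n\times n$ truncation of $K$, when $g_{n+1}=0$. This occurs whenever the phase of $e^{i\phi_n}z_{n+1}$ is a multiple of $\pi$.

That phase is continuous in $E$, and lies within $0.11$ of $\sum_{t=1}^{n+1}\phi_t$. Because $d\phi_t/dE\le-1/2$, it changes by at least $nE_0-0.22$ across $[-E_0,E_0]$. Hence $K_n$ has at least $j$ eigenvalues with $|E|\le\pi(j+1)/n$, provided that this is at most $0.1$.

Finally, $\|Kg\|^2=\|K_ng\|^2+g_1^2+g_n^2$ for $g$ supported on $1,\dots,n$. This rank-two term shifts the eigenvalue index by at most two, so

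$$\lambda_i(\Sigma)\le[\pi(i+3)/n]^2\qquad\text{for }i+3\le M. \tag{12}$$

*Step 3: part (a).* Let $\xi_j$ be the coefficients of $x$ in the basis, and delete any $m$ of them. The best diagonal Gaussian model for the rest uses their true variances, which obey Eq. 10. By interlacing, the $i$th eigenvalue of their covariance is at most $\lambda_{i+m}(\Sigma)$. Thus $\sqrt{\kappa_i}\le(i+m+3)/M$ whenever the right side is at most one. By Eq. 7, the divergence of this best model is at least

$$F(m)=M\int_{\min\{1,(m+4)/M\}}^1h(v)\,dv. \tag{13}$$

Since $\int_v^1h=\frac23-\frac v2-\frac{v^3}6+v\log v$, we have $F(0)\ge\frac23M-4\log M$. This proves (a).

*Step 4: part (b).* Let $a_j$ be $\xi_j$ scaled to unit variance under $P$. Let $b_j$ be its best linear predictor from $\xi_1,\dots,\xi_{j-1}$, scaled likewise, and set $b_j=0$ if the predictor vanishes. Write $\rho_j=\mathbb E_Pa_jb_j$ and $I_j=-\frac12\log(1-\rho_j^2)$, and define

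$$Z=\prod_j\left[1+\tanh(\tau_ja_jb_j)\right],\qquad\tau_j=\frac{\rho_j}{1+2\rho_j^2}.$$

The mixture $Q$ is unchanged when any $\xi_j$ changes sign. Averaging over these signs, from last to first, gives $\mathbb E_QZ=1$. Jensen's inequality then implies $\mathcal D\ge\mathbb E_P\log Z$. We use $\log(1+\tanh w)\ge w-w^2/2$, $\mathbb E_Pa_j^2b_j^2\le1+2\rho_j^2$ and $\rho_j^2/(1-\rho_j^2)\ge2I_j$ to find

$$\mathcal D\ge\sum_j\frac{\rho_j^2}{2(1+2\rho_j^2)}\ge\sum_j\frac{I_j}{1+6I_j}.$$

Suppose that $m$ indices have $I_j>1/6$. Each contributes at least $1/12$, and every other index contributes at least $I_j/2$.

Now $I_j$ is the mutual information between $\xi_j$ and its predecessors, which can only fall when those $m$ coefficients are deleted. By the chain rule, the mutual informations after deletion sum to the divergence bounded in Eq. 13. Therefore

$$\mathcal D\ge\frac m{12}+\frac{F(m)}2\ge M\int_0^1\min\left\{\frac1{12},\frac{h(v)}2\right\}dv-\frac13.$$

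Since $h(0.6)>1/6$, the integral is at least $1/20$. This proves (b). ∎

### 5.3 The error of the filter model

**Result 2.** *For the model of Sections 4.2 and 4.3, and any fixed pattern of gaps, $\mathcal D\le\mathcal R_n$, where*

$$\mathcal R_n=\begin{cases}C\,n^{\mu/(\beta+\mu)}&\text{uniformly on }\mathcal F(\beta,\mu),\\ C\log^3n&\text{uniformly on the analytic class.}\end{cases} \tag{14}$$

*Moreover, draw $\tilde\Sigma$ from the tempered posterior proportional to $\mathcal L^{1/2}d\Pi$. The expected number of eigenvalues of $\tilde\Sigma^{-1}\Sigma$ outside $[1/2,2]$ is then at most $35\mathcal R_n$.*

The difficulty is that a small change in the taps causes a large relative change in the covariance near a null. We control this through $\Omega(\zeta)=\log\det(\mathbb 1+\zeta^2\Sigma^{-1})$, which effectively counts the modes that are quieter than the floor.

*Step 1: stability.* For any $H$, we claim that

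$$\|\tilde H-H\|\le\zeta/2\quad\Longrightarrow\quad\mathrm{KL}(\Sigma\|\tilde\Sigma)\le\tfrac32\Omega(\zeta). \tag{15}$$

Let $\Sigma_\zeta=\Sigma+\zeta^2\mathbb 1$. Replacing $\Sigma$ by $\Sigma_\zeta$ in the trace term of the divergence gives $\mathrm{KL}(\Sigma\|\tilde\Sigma)\le\mathrm{KL}(\Sigma_\zeta\|\tilde\Sigma)+\Omega/2$.

Put $L=\Sigma_\zeta^{-1/2}[H,\zeta\mathbb 1]$ and $\tilde L=\Sigma_\zeta^{-1/2}[\tilde H,\zeta\mathbb 1]$. The rows of $L$ are orthonormal, and

$$\|\tilde L-L\|\le\tfrac12,\qquad\|\tilde L-L\|_F^2\le\tfrac14\zeta^2\,\mathrm{tr}\,\Sigma_\zeta^{-1}\le\tfrac14\Omega.$$

The last step uses $w/(1+w)\le\log(1+w)$. A perturbation moves the ordered singular values by at most its operator norm individually, and by at most its Frobenius norm in root sum of squares (Mirsky 1960). The singular values $s_i$ of $\tilde L$ therefore satisfy $s_i\ge1/2$ and $\sum_i(s_i-1)^2\le\Omega/4$.

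The eigenvalues of $\tilde\Sigma^{-1}\Sigma_\zeta$ are $s_i^{-2}$, and $\log s_i\le s_i-1$ gives

$$h(1/s_i)\le\frac{(s_i-1)^2(2s_i+1)}{2s_i^2}\le4(s_i-1)^2.$$

Hence $\mathrm{KL}(\Sigma_\zeta\|\tilde\Sigma)\le\Omega$, which proves Eq. 15.

*Step 2: the cost of the nulls.* Suppose that the memory is $q\ge1$ and that Eq. 2 holds. For any $j$ with $(j-1)q<n$, we can delete $j-1$ runs of $q$ samples so that the remaining stretches have length at most $n/j$. These stretches are independent. Interlacing then gives $\lambda_{dq(j-1)+1}(\Sigma)\ge G^{-2}(j/n)^{2\mu}$. With $\ell=n(G\zeta)^{1/\mu}$,

$$\Omega(\zeta)\le dq\int_0^\infty\log\left[1+(\ell/j)^{2\mu}\right]dj=\frac{\pi dq\,\ell}{\sin(\pi/2\mu)}\le\pi\mu dq\,n(G\zeta)^{1/\mu}. \tag{16}$$

*Step 3: the evidence.* We now apply the resolvability argument of Barron (1998). Fix $\zeta$, and let $\mathcal A$ be the set of parameters with this floor and with $\|\tilde H-H\|\le\zeta/2$. Restricting the evidence integral to $\mathcal A$ and using Jensen's inequality gives

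$$\mathcal D\le-\log\Pi(\mathcal A)+\tfrac32\Omega(\zeta). \tag{17}$$

Deleting samples cannot increase a divergence, so Eq. 17 also holds with gaps. If every tap entry is uniformly within $\varepsilon$ of its target, then $\|\tilde H-H\|\le(q+1)\sqrt{dd_e}\,\varepsilon$.

*Step 4: the Hölder class.* Choose the true $d_e$ and $q$, and set

$$r=\lceil\beta\rceil,\qquad J=\lceil n^{\mu/(\beta+\mu)}\rceil,\qquad\delta=J^{-\beta}.$$

Extend each tap entry $f$ to the real line with comparable Hölder norm. There is a spline of order $r$ within $C_1\delta$ of $f$ whose coefficients $c_j^*$ are a fixed finite linear combination of the values $f((j+i)/J)$ (Lyche & Schumaker 1975). The $r$th differences of $f$ at step $1/J$ are $O(\delta)$, so those of $c^*$ are at most $C_2\delta$.

Let $s$ be the smallest power of two above $(C_2+2^r)\delta$, and let $a$ be a sufficiently large constant. Each of the first $r$ coefficients falls within $\delta$ of its target with probability $\delta/a$. Given that its predecessors do so, each later coefficient does so with probability $\delta/s\ge c$. The cost per knot is thus constant, as in the entropy construction of Kolmogorov & Tikhomirov (1959).

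Take $\zeta$ to be the smallest power of two above $2(q+1)\sqrt{dd_e}(C_1+1)\delta$. The hyperparameters cost $O(\log n)$, so $-\log\Pi(\mathcal A)\le C(J+\log n)$. Eqs 16 and 17 give

$$\mathcal D\le C\left(J+\log n+nJ^{-\beta/\mu}\right)=O\left(n^{\mu/(\beta+\mu)}\right).$$

*Step 5: the analytic class.* Let $\zeta$ be the largest power of two below $n^{-\nu-1/2}$, so that $\Omega\le\zeta^2\,\mathrm{tr}\,\Sigma^{-1}\le d$. Choose $J=1$. The taps decay geometrically with lag, and their Chebyshev coefficients decay geometrically with degree. Truncating at some $q,r\le C\log n$ therefore changes $H$ by at most $\zeta/4$.

It remains to fix $O(\log^2n)$ coefficients, each to within $c\zeta/\log^2n$. Each costs $O(\log n)$, which gives the second line of Eq. 14.

*Step 6: the posterior.* We follow Zhang (2006) and Bhattacharya, Pati & Yang (2019). Define

$$\mathcal B_\theta=-\log\mathbb E_P\sqrt{\mathcal L/P}=\frac12\sum_i\log\frac{1+\kappa_i}{2\sqrt{\kappa_i}}.$$

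For the tempered posterior $\varpi$, the Gibbs variational inequality reads

$$\int\mathcal B_\theta\,d\varpi\le\left[\frac12\int\log\frac P{\mathcal L}\,d\varpi+\mathrm{KL}(\varpi\|\Pi)\right]+\log\int e^{\mathcal B_\theta}\sqrt{\mathcal L/P}\,d\Pi.$$

The last term has non-positive expectation, by Jensen's inequality. The bracket is minimised by $\varpi$, so we may bound it by substituting the prior conditioned on $\mathcal A$. Its expectation is then at most the right side of Eq. 17. Each $\kappa_i$ outside $[1/2,2]$ adds more than $1/35$ to $\mathcal B_\theta$, which completes the proof. ∎

### 5.4 Optimality

**Result 3.** *Suppose that $q\ge\mu$, $d_e>d$, $A\ge2^\mu$ and $G\ge1$. For all large $n$, every model $Q$ has $\mathcal D\ge c\,n^{\mu/(\beta+\mu)}$ on ungapped data from some member of $\mathcal F(\beta,\mu)$.*

We let the depth of one null fluctuate. Let $\psi\ne0$ be a smooth function supported in $(0,1)$, and set $b=\lceil n^{\beta/(\beta+\mu)}\rceil$. For independent fair bits $\eta_j\in\{0,1\}$, with $0\le j<\lfloor n/b\rfloor$, take the first channel to be

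$$x_t=(\nabla^\mu e)_t+c_0(b/n)^\beta\sum_j\eta_j\,\psi(t/b-j)\,e'_t.$$

Here $\nabla$ is the backward difference, and $e$, $e'$ and the other channels are independent unit white noises.

For small $c_0$ the taps satisfy the Hölder bound. A sequence supported on $b'$ consecutive samples is recovered from its differences by a cumulative sum, which has norm at most $b'$. Applying this $\mu$ times gives Eq. 2 with $G=1$.

The statistic $w_j=\sum_t\psi(t/b-j)x_t$ is Gaussian given the bits, with variance $v_0+\eta_jv_1$. Summation by parts gives $v_0\le Cb^{1-2\mu}$, while $v_1\ge cb(b/n)^{2\beta}\ge cb^{1-2\mu}$. The two possible variances thus differ by at least a fixed factor, so the mutual information $I(\eta_j;w_j)$ is bounded below by a positive constant.

For any $Q$, the average of $\mathcal D$ over the bits is at least $I(\eta;x)$ (see e.g. Yang & Barron 1999). Independence of the bits gives $I(\eta;x)\ge\sum_jI(\eta_j;w_j)\ge c\lfloor n/b\rfloor$. ∎

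Without nulls, $\Omega\le Cn\zeta^2$, and the argument of Section 5.3 gives the usual order $n^{1/(2\beta+1)}$. Nulls therefore make the non-stationary problem strictly harder.

### 5.5 Comparison for a single null

Take $y$ in Eq. 3 to be unit white noise, and let $g$ be supported on $b$ consecutive samples. Eq. 11 with $E=0$ gives $|g_t|\le1.12\sum_{t'<t}|u_{t'}|$, where at most $b$ terms are non-zero. Hence $\|g\|\le1.12\,b\|Kg\|$, and Eq. 2 holds with $\mu=1$ and $G=1.2$.

This noise belongs to both classes of Section 5.1. At a fixed total sweep, the error of our full non-parametric model is therefore $O(\log^3n)$, while that of every diagonal model of Section 3 is at least $c\sqrt n$.

For explicit numbers, let $y$ have an unknown amplitude $\sigma$, and consider a three-parameter version of our model. Its taps are $\tilde\sigma(1,-\tilde V_t,1)$, with $\tilde V_t$ linear in time, and its floor is $\zeta=\tilde\sigma/4n$. The end values $\tilde V_1$ and $\tilde V_n$ are uniform on $[-1,1]$. The power $\tilde\sigma^2$ is log-uniform over ten decades that contain the truth.

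The condition in Eq. 15 holds if both end values are correct to within $1/(12n)$ and $|\log(\tilde\sigma/\sigma)|\le1/(52n)$. This event has prior probability at least $(12n)^{-2}(600n)^{-1}$. On it, Eqs 15 and 16 bound the divergence by $2.9$. The argument leading to Eq. 17 then gives

$$\mathcal D\le3\log n+15. \tag{18}$$

As an illustration, we extend the drift of the 90 mHz null reported by Burke et al. (2026) linearly over 26 weeks, and sample at 0.36 Hz. Then $B=24\times26^2$ and $n\simeq5.7\times10^6$. Eqs 8 and 18 give the following bounds.

| Model | Knowledge of the true noise | $\mathcal D$ |
|---|---|---|
| Stationary segments of any lengths | complete | $\ge113$ |
| Diagonal WDM covariance, any tiling | complete | $\ge69$ |
| Three-parameter filter model | form of Eq. 3 only | $\le62$ |

The weaker constant in Result 1(b) does not separate our model from mixtures of diagonal models at this duration. That separation is asymptotic.

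## 6 Discussion

We have extended detector-agnostic noise inference from the stationary setting of Hoy et al. (2026) to correlated, non-stationary data with gaps. The worst-case whitening error on $\mathcal F(\beta,\mu)$ has exact order $n^{\mu/(\beta+\mu)}$, and a single prior attains it for every $\beta$ and $\mu$. Whenever $\beta>\mu$, this lies below the $\sqrt n$ floor that applies to piecewise stationary models and to the diagonal WDM likelihood of Vajpeyi et al. (2026b). Adding knots or Lorentzians to those models, or supplying them with the orbits, cannot remove the floor.

The bound on $\mathcal D$ also holds on-source. If the signals are drawn independently from the prior used in a global fit, then $P$ and $Q$ are convolved with the same distribution, which cannot increase their divergence.

Our analysis has three main limitations.

1. Result 1 is proved for the idealised null of Eq. 3, and not for the complete TDI response. It does not cover models that retain off-diagonal WDM terms or discard the null bands. We expect the floor to weaken if aliasing or another noise fills the null over a width greater than about $\sqrt{|\dot f_0|/2\pi}$, a few microhertz.
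2. The constants in Eq. 14 grow with the number of taps. We have shown a numerical advantage at LISA durations only for the reduced model of Section 5.5.
3. Our results concern the exact evidence and posterior. Although the likelihood has linear cost, we have not shown that any sampler converges quickly.

The natural next step is to test the model on simulated TDI data with realistic orbits.

## Data Availability

No data were generated or analysed for this work.
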